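# Growing balls: a short proof of Hatori's local-to-global isometry theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hatori proved that a bijective isometry between nonempty connected open subsets of simply connected generalized gyrovector spaces with real value-line structure extends uniquely to a global bijective isometry, and that the extension is an isomorphism followed by a translation. His proof continues germs along paths and uses a monodromy theorem. We give a short, self-contained proof by showing directly that an isometry between balls of radius $R$ extends to the balls of radius $4R/3$. The proof does not use simple connectedness. It also shows that all these spaces are contractible, which answers a question of Hatori.

## 1. Introduction

### The setting

Let $(G,\oplus)$ be a gyrocommutative gyrogroup. It has a two-sided identity $e$, unique two-sided inverses $\ominus a$, and automorphisms $\operatorname{gyr}[a,b]$ called gyrations. Write $a\ominus b=a\oplus(\ominus b)$ and $L_ax=a\oplus x$. We use the basic rules [9, Chapters 2–3]

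$$
\begin{gathered}
L_a^{-1}=L_{\ominus a},\qquad L_aL_b=L_{a\oplus b}\operatorname{gyr}[a,b],\qquad \operatorname{gyr}[a,a]=\mathrm{id},\\
\ominus(a\oplus b)=(\ominus a)\oplus(\ominus b).
\end{gathered}
\tag{G}
$$

A *generalized gyrovector space* (GGV) [1, 2] also carries a scalar multiplication $\otimes:\mathbb R\times G\to G$ and an injection $\phi$ into a real normed space. Abbreviate $\|\phi(a)\|$ to $\|a\|$. Of the axioms for a GGV *with real value-line structure* [4, Definitions 2.1 and 2.3], we need only

$$
1\otimes a=a,\qquad (r+t)\otimes a=(r\otimes a)\oplus(t\otimes a),
\tag{A1}
$$

$$
\|\operatorname{gyr}[a,b]x\|=\|x\|,\qquad \|r\otimes a\|=|r|\,\|a\|,\qquad \|a\oplus b\|\le\|a\|+\|b\|.
\tag{A2}
$$

The *gyrometric* is $\rho(a,b)=\|a\ominus b\|$.

### Previous results

Mankiewicz [6] proved that a bijective isometry between nonempty connected open subsets of real normed spaces extends to an affine isometry. Hatori [3] proved an analogue for the positive cones of unital $C^*$-algebras. Abe and Hatori [1, 2] proved a Mazur–Ulam theorem for globally defined isometries of GGVs.

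The best previous extension theorem for GGVs is Hatori's [4, Theorem A]. It is Theorem 1 below under the additional hypothesis that $G_1$ and $G_2$ are simply connected. The only proof I know of is the one in [4, §2]. That proof establishes an identity principle, existence and uniqueness of continuation of germs along paths, homotopy invariance, and a monodromy criterion. It then applies the Abe–Hatori theorem.

### What is new

**Theorem 1.** *Let $G_1,G_2$ be GGVs with real value-line structure and identities $e_1,e_2$. Let $U_i\subset G_i$ be nonempty open sets, with $U_1$ connected. Every bijective isometry $T:U_1\to U_2$ extends uniquely to a bijective isometry $\widetilde T:G_1\to G_2$.*

*Moreover, there are a unique $b\in G_2$ and a unique bijective isometry $S:G_1\to G_2$ preserving the identity, gyroaddition and scalar multiplication such that*

$$
\widetilde T(x)=b\oplus S(x)\qquad(x\in G_1).
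$$

*Here $b=\widetilde T(e_1)$.*

The extension statement is purely metric. A *reflection with centre $p$* of a metric space $X$ is an isometry $s:X\to X$ such that

$$
s^2=\mathrm{id},\qquad d(sx,x)=2\,d(p,x)\quad(x\in X).
$$

Call $X$ *reflective* if it has a family $(s_p)_{p\in X}$, where $s_p$ is a reflection with centre $p$, such that for all $x,y\in X$ some $s_p$ maps $x$ to $y$.

**Theorem 2.** *Let $X,Y$ be reflective metric spaces. Every isometry from a nonempty connected open subset of $X$ onto an open subset of $Y$ extends uniquely to a bijective isometry $X\to Y$.*

The proof consists of four short lemmas, and it uses no paths, germs, homotopies or compactness. It rests on two observations.

1. An isometry between balls preserves the midpoint of $x$ and $y$ as soon as *one* of the two points is near the centre. Hence all slightly displaced copies of the isometry are determined by their behaviour near one common point. They therefore fit together, and no monodromy problem arises.
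2. The reflection trick behind the Mazur–Ulam theorem has a quantitative form (Lemma 3). This one inequality gives both the preservation of midpoints and the convexity of balls.

The only facts quoted without proof are the gyrogroup rules above. In particular, we prove the Mazur–Ulam statement that we need.

Hatori asks in [4, Remark A.5] whether real value-line structure implies contractibility or simple connectedness, and whether nontrivial monodromy can occur. Section 5 answers both questions.

Theorem A of [4] supplies the extension step in that paper's applications to bounded symmetric domains and JB-cones, and Theorem 1 can be substituted for it there. The classification of the global isometries in those examples is a separate matter, which we do not revisit.

### Credit for ideas

The doubling in Lemma 3 is the reflection trick of Vogt [11], Väisälä [10] and Nica [8]. Its iterated form appears in [2, §6] for a product of two reflections that has a fixed point. Restricting to the set of metric midpoints, as in Lemma 4, goes back to Mazur and Ulam [7] and is used locally in [6] and [4]. Displacing an isometry by two reflections, as in Step 1 of Lemma 6, is Hatori's "reflection step" [4]. Lawson and Lim [5] study symmetric spaces in which a midpoint contraction inequality like (2) below is an axiom. Here it is a consequence.

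## 2. An inequality for two reflections

A reflection fixes its centre. If $s$ is a reflection with centre $p$ and $g$ is a bijective isometry, then $gsg^{-1}$ is a reflection with centre $gp$.

**Lemma 3.** *Let $s,t$ be reflections of an arbitrary metric space, with centres $p,q$. Then, for every point $x$,*

$$
2\,d(p,q)\le d(sx,tx).
$$

*Proof.* Put $g=st$. We claim that for $n=1,2,4,8,\dots$ the map $\sigma_n=g^nt$ is a reflection whose centre is at distance $n\,d(p,q)$ from $q$. This holds for $\sigma_1=s$. If it holds for $n$, then $\sigma_{2n}=\sigma_nt\sigma_n$ is a reflection with centre $\sigma_nq$, and $d(\sigma_nq,q)=2n\,d(p,q)$. This proves the claim.

Since $\sigma_nq=g^nq$, the triangle inequality gives

$$
2n\,d(p,q)=d(g^nq,q)\le 2\,d(q,x)+d(g^nx,x)\le 2\,d(q,x)+n\,d(gx,x).
$$

Now $d(gx,x)=d(tx,sx)$. Divide by $n$ and let $n\to\infty$. ∎

Let $X$ be reflective. By Lemma 3, for given $x,y$ there is exactly one $p$ with $s_px=y$. We call it the *midpoint* $m(x,y)$, so that

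$$
s_px=y\iff p=m(x,y).
\tag{1}
$$

By the definition of a reflection, $m(x,y)=m(y,x)$, and this point is at distance $\frac12d(x,y)$ from both $x$ and $y$.

Lemma 3, applied at $x$ to $s_{m(x,y)}$ and $s_{m(x,y')}$, gives $d(m(x,y),m(x,y'))\le\frac12d(y,y')$. Using this in each variable, we get

$$
d\big(m(x,y),m(x',y')\big)\le\tfrac12d(x,x')+\tfrac12d(y,y').
\tag{2}
$$

Taking $x'=y'$ shows that every closed ball contains the midpoint of any two of its points.

## 3. Proof of Theorem 2

Let $X,Y$ be reflective. We write $d$, $m$ and $s_p$ in both spaces. For $0<R\le\infty$, let $B(c,R)$ be the open ball, which is the whole space when $R=\infty$. A *ball isometry* with centre $c$ and radius $R$ is a bijective isometry

$$
f:B(c,R)\to B(fc,R)
$$

between balls in reflective spaces.

**Lemma 4.** *Let $f$ be a ball isometry with centre $c$ and radius $R$. If $x\in B(c,R/3)$ and $y\in B(c,R)$, then $m(x,y)\in B(c,R)$ and*

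$$
f(m(x,y))=m(fx,fy).
$$

*Proof.* Let $K$ consist of $x$, $y$ and all $z$ with $d(x,z)=d(z,y)=\frac12d(x,y)$. Every such $z$ satisfies

$$
d(c,z)\le d(c,x)+\tfrac12d(x,y)\le\tfrac32d(c,x)+\tfrac12d(c,y)<R.
$$

Thus $K\subset B(c,R)$. Likewise, the set $K'$ formed in the same way from $fx,fy$ lies in $B(fc,R)$. Hence $f(K)=K'$.

Put $p=m(x,y)\in K$ and $q=m(fx,fy)\in K'$. Since $s_p$ interchanges $x$ and $y$, it restricts to a reflection of the metric space $K$. Similarly, $s_q$ restricts to a reflection of $K'$. So $fs_pf^{-1}$ and $s_q$ are reflections of $K'$, with centres $fp$ and $q$, and both send $fx$ to $fy$. Lemma 3 gives $fp=q$. ∎

**Lemma 5.** *Let $f_1,f_2$ be ball isometries from balls in $X$ to balls in $Y$, both of radius $R$ and with centres in $B(o,R/3)$. If they agree near $o$, then they agree wherever both are defined.*

*Proof.* Put $o'=f_1o=f_2o$, $h=m(o,\cdot)$ and $h'=m(o',\cdot)$. By Lemma 4, $h$ maps the domain of $f_i$ into itself, and $f_ih=h'f_i$ there. Let $y$ lie in both domains. Since $d(o,h^ky)=2^{-k}d(o,y)$, for large $k$ we have

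$$
(h')^kf_1y=f_1h^ky=f_2h^ky=(h')^kf_2y.
$$

The map $h'$ is injective, because $z=s_{h'(z)}o'$ by (1). Hence $f_1y=f_2y$. ∎

**Lemma 6.** *A ball isometry $f$ with centre $o$ and finite radius $R$ extends to a ball isometry with centre $o$ and radius $4R/3$.*

*Proof.* Put $C=B(o,R/3)$ and $W=B(o,4R/3)$.

*Step 1: displaced copies of $f$.* For $c\in C$, let $p=m(o,c)$ and define

$$
f_c=s_{fp}\,f\,s_p\qquad\text{on }B(c,R).
$$

Since $s_pc=o$, this is a ball isometry with centre $c$ and radius $R$. If $x\in C$, then $d(o,s_px)=d(c,x)<R$. Lemma 4, applied to $x$ and $s_px$, gives $fp=m(fx,fs_px)$. By (1), this says that $f_cx=fx$. Thus $f_c=f$ on $C$.

*Step 2: gluing.* By Lemma 5, $f$ and all the maps $f_c$ agree on overlaps. They therefore define an extension $F$ of $f$ to $\bigcup_{c\in C}B(c,R)$.

This union is $W$. It is contained in $W$ by the triangle inequality. Conversely, for $z\in W$ the point $c(z)=m(o,m(o,z))$ satisfies

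$$
d(o,c(z))=\tfrac14d(o,z)<R/3,\qquad d(c(z),z)\le\tfrac34d(o,z)<R.
\tag{3}
$$

*Step 3: $F$ is $1$-Lipschitz.* Let $x,y\in W$ and put $r=\max\{d(o,x),d(o,y)\}<4R/3$. By repeatedly inserting midpoints, we obtain points $x=z_0,z_1,\dots,z_n=y$ with

$$
d(z_j,z_{j+1})=d(x,y)/n<R-\tfrac34r.
$$

By (2), $d(o,z_j)\le r$ for all $j$. By (3), both $z_j$ and $z_{j+1}$ then lie in $B(c(z_j),R)$, where $F$ is isometric. Summing over $j$ gives $d(Fx,Fy)\le d(x,y)$.

*Step 4: the inverse.* The maps $f_c^{-1}$ are ball isometries of radius $R$. Their centres $f_c(c)=f(c)$ fill $f(C)=B(fo,R/3)$, and on this ball they all agree with $f^{-1}$. So Steps 2 and 3 apply to them and glue them into a $1$-Lipschitz map on $B(fo,4R/3)$. By construction, this map is inverse to $F$. Hence $F$ is an isometry of $W$ onto $B(fo,4R/3)$. ∎

*Proof of Theorem 2.* Iterating Lemma 6 and taking the union shows that every ball isometry extends to a bijective isometry $X\to Y$. By Lemma 5 with $R=\infty$, two bijective isometries $X\to Y$ that agree on a nonempty open set are equal. This gives uniqueness.

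Let $T:U\to V$ be the given isometry. For $a\in U$, choose $R>0$ with $B(a,R)\subset U$ and $B(Ta,R)\subset V$. Then $T$ maps the first ball onto the second, so on $B(a,R)$ it agrees with a bijective isometry $F_a:X\to Y$. If $a'\in B(a,R)$, then $F_{a'}$ and $F_a$ agree near $a'$, so they are equal. Thus $a\mapsto F_a$ is locally constant. Since $U$ is connected, it is constant, and its value extends $T$. ∎

## 4. Proof of Theorem 1

Let $G$ be a GGV with real value-line structure, and write $\iota x=\ominus x$. We first check that $(G,\rho)$ is a reflective metric space. The identities involved are known [1, 2], and we derive them here for completeness.

**The metric.** By (A1) and left cancellation, $0\otimes a=e$ and $(-r)\otimes a=\ominus(r\otimes a)$. Hence (A2) gives $\|e\|=0$, $\|\ominus a\|=\|a\|$ and

$$
\rho(r\otimes a,t\otimes a)=|r-t|\,\|a\|.
\tag{4}
$$

Since $\phi$ is injective, $\|a\|=0$ only for $a=e$. By (G),

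$$
\rho(a,b)=\|(\ominus a)\oplus b\|=\|L_a^{-1}b\|.
$$

The middle term is $\rho(\iota a,\iota b)$, so $\iota$ preserves $\rho$. Each $L_a$ also preserves $\rho$, because

$$
\rho(L_ax,L_ay)=\|L_{a\oplus x}^{-1}L_ay\|=\|\operatorname{gyr}[a,x]L_x^{-1}y\|=\rho(x,y).
$$

To check the metric axioms, we may therefore translate any one of the points involved to $e$. They then follow from $\rho(a,e)=\rho(e,a)=\|a\|$ and $\rho(a,b)\le\|a\|+\|b\|$.

**The reflections.** We have $\rho(x,\iota x)=\|x\oplus x\|=2\|x\|$, so $\iota$ is a reflection with centre $e$. Hence $s_p=L_p\iota L_p^{-1}$ is a reflection with centre $p$. By (G), $\iota L_p^{-1}=L_p\iota$ and $L_p^2=L_{p\oplus p}$, so

$$
s_px=(p\oplus p)\ominus x.
\tag{5}
$$

Gyrations are automorphisms, so they commute with $\iota$. The rule $L_xL_q=L_{x\oplus q}\operatorname{gyr}[x,q]$ therefore gives $s_{x\oplus q}=L_xs_qL_x^{-1}$. Given $x$ and $y$, take $q=\frac12\otimes L_x^{-1}y$. Then $s_qe=L_x^{-1}y$ by (5) and (A1), so $s_{x\oplus q}x=y$.

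Thus $G$ is reflective, and Theorem 2 gives the existence and uniqueness of $\widetilde T$.

**The operations.** The requirements $\widetilde T=L_bS$ and $Se_1=e_2$ force $b=\widetilde T(e_1)$ and $S=L_b^{-1}\widetilde T$. This $S$ is a bijective isometry with $Se_1=e_2$. By Lemma 4 with $R=\infty$, it preserves $m$. By (1), it then satisfies $Ss_p=s_{Sp}S$ for all $p$.

From (1), (5) and (A1) we read off

$$
m(r\otimes a,t\otimes a)=\tfrac{r+t}{2}\otimes a,\qquad \ominus x=s_ex,\qquad a\oplus x=s_{m(e,a)}s_ex.
\tag{6}
$$

The last two identities show that $S$ preserves $\ominus$ and $\oplus$. For fixed $a$, the set

$$
\{r\in\mathbb R: S(r\otimes a)=r\otimes Sa\}
$$

is therefore an additive subgroup containing $1$. It is stable under halving by the first identity in (6), and it is closed by (4). So it is all of $\mathbb R$, and $S$ preserves scalar multiplication. ∎

## 5. Contractibility and monodromy

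This section is not needed for Theorem 1. It answers the questions in [4, Remark A.5].

**Corollary 7.** *In every GGV $G$ with real value-line structure,*

$$
\rho(t\otimes x,t\otimes y)\le t\,\rho(x,y)\qquad(x,y\in G,\ 0\le t\le1),
$$

*and $G$ is contractible.*

*Proof.* The function $\psi(t)=\rho(t\otimes x,t\otimes y)$ is continuous by (4), and midpoint convex by (2) and (6). Hence it is convex. Since $\psi(0)=0$, we get $\psi(t)\le t\psi(1)$ on $[0,1]$. Together with (4), this gives

$$
\rho(t\otimes x,r\otimes y)\le\rho(x,y)+|t-r|\,\|y\|\qquad(0\le r,t\le1).
$$

So $(t,x)\mapsto t\otimes x$ is continuous on $[0,1]\times G$. It is a homotopy from the constant map $e$ to the identity. ∎

Finally, each germ considered in [4] is by definition represented by a ball isometry. By Lemma 6, it is the germ of a global bijective isometry. Nontrivial continuation monodromy therefore never occurs.
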